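\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[maximal rank and syzygies on K3 surfaces]{on the maximal rank and minimal syzygy conjectures for curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that curves on K3 surfaces of Picard number one, although Brill--Noether general, violate maximal rank for quadrics in every speciality $h^1(L)\ge2$. When the Brill--Noether number is zero and the surface is general, we find the exact number of quadrics, and the exact Betti numbers in the whole range of the minimal syzygy conjecture of Aprodu and Farkas. The case $h^1(L)=1$ is the generic Green conjecture.
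\end{abstract}

\maketitle

\section{introduction.}

Brill--Noether theory says which projective embeddings a general curve has, and the next question is what their equations are. Let $C$ be a smooth complex curve of genus $g$ and $L$ a base point free line bundle of degree $d$. Throughout the paper,
$$r=h^0(L)-1\ge3,\qquad s=h^1(L)=g-d+r,\qquad \rho=g-s(r+1).$$
The maximal rank conjecture asserts that
$$\mu^n:\Sym^nH^0(C,L)\longrightarrow H^0(C,L^n)$$
is injective or surjective when $C$ and $L$ are general. Ballico and Ellia \cite{BE} settled the nonspecial case, and Wang \cite{W} the line bundles of extremal degree, for which $s\le2$. The case $n=2$ is due to Ballico \cite{B} and Jensen--Payne \cite{JP}, and the whole conjecture to Larson \cite{La}.

Much less is known about the Koszul groups $K_{p,q}(C,L)$ of \cite{Gr}, the first of which are $K_{1,1}=\Ker(\mu^2)$ and $K_{0,2}=\Coker(\mu^2)$. The basic case is $\rho=0$, that is,
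\begin{equation}\label{rigid}
g=s(r+1),\qquad d=r(s+1),\qquad s\ge1.
\end{equation}

\begin{conjecture}\label{msc}
(Minimal syzygy conjecture, \cite{AF}, \cite{F2}) Assume (\ref{rigid}). If $C$ is general and $L\in W^r_d(C)$, then $K_{p,2}(C,L)=0$ for $0\le p\le\frac{r-2s}{s+1}$.
\end{conjecture}

For $s=1$ this is Green's conjecture for general curves, and for $p=0$ it is a case of the maximal rank conjecture. When $s\ge2$ and $r=(s+1)p+2s$, it says that the virtual divisors of small slope constructed by Farkas \cite{F1}, \cite{F2} are actual divisors.

Curves on K3 surfaces often behave like general curves. Lazarsfeld \cite{L} used them to prove the Brill--Noether and Petri theorems, and Voisin \cite{V2}, \cite{V3} used them to prove the case $s=1$ above. On the other hand, the residual of a minimal pencil on such a curve, which has $s=2$, is not projectively normal (Voisin \cite{V1}). Farkas and Popa \cite{FP} characterized the K3 locus in $\mathcal M_{10}$ by this property. They also showed that every divisor of slope less than $6+\frac{12}{g+1}$ contains the K3 locus. Together with the slope computations of \cite{F2}, this points to failures for larger $s$ and $p$, but gives no measure of their size.

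Our main theorem computes the failure exactly, for all $s$ and for all $p$ in conjecture \ref{msc}. Put
$$\varepsilon_p=\sum_{j\ge2}\binom sj\binom{r+1}{p+2-j}
=\binom{r+s+1}{p+2}-\binom{r+1}{p+2}-s\binom{r+1}{p+1}.$$
By a general K3 surface of genus $g$ we mean a polarized K3 surface $(S,H)$ with $H^2=2g-2$ and $\Pic(S)=\mathbb ZH$, lying in a suitable dense Zariski open subset of the moduli space.

\begin{theorem}\label{main}
Assume (\ref{rigid}), and let $(S,H)$ be a general K3 surface of genus $g$. For every smooth $C\in|H|$ and every $L\in W^r_d(C)$:
\begin{enumerate}
\item $\dim K_{p,2}(C,L)=\varepsilon_p$ for $0\le p\le\frac{r-2s}{s+1}$. For the same $p$,
$$\dim K_{p+1,1}(C,L)=\big(r-2s-(s+1)p\big)\binom r{p+1}+\binom{r+s+1}{p+2}-2\binom{r+1}{p+2}.$$
\item $K_{p,1}(C,L)=0$ for $p\ge\frac r{s+1}$.
\item The image of $C$ in $\PP^r$ lies on exactly $\binom{d-g}2$ independent quadrics if $d\ge g$, and on none if $d<g$. The map $\mu^2$ fails to have maximal rank if and only if $2\le s\le r-2$.
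\end{enumerate}
\end{theorem}

For $s=1$ we have $\varepsilon_p=0$, and we recover Voisin's theorem on the generic Green conjecture. For $s=2$ the line bundle has extremal degree and $\varepsilon_p=\binom{r+1}p$. For $s=3$, a $g^5_{20}$ in genus $18$ lies on one quadric and a $g^6_{24}$ in genus $21$ lies on three, whereas on a general curve they lie on none.

The lower bounds need no assumption on $\rho$ and no generality.

\begin{theorem}\label{lower}
Let $(S,H)$ be a polarized K3 surface with $\Pic(S)=\mathbb ZH$, let $C\in|H|$ be smooth, and let $L$ be base point free.
\begin{enumerate}
\item If $(p+2)s\le r+1$, then $\dim K_{p,2}(C,L)\ge\varepsilon_p$.
\item If $d\ge g$, then $\dim\Coker(\mu^2)\ge\binom s2$ and $\dim\Ker(\mu^2)\ge\binom{d-g}2-\rho$.
\end{enumerate}
\end{theorem}

We do not prove conjecture \ref{msc}. Indeed, theorem \ref{lower} shows that none of its cases with $s\ge2$ can be verified on these curves. What we obtain for general curves is the following.

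\begin{corollary}\label{general}
Assume (\ref{rigid}), and let $C$ be a general curve and $L\in W^r_d(C)$. Then $\dim K_{p,2}(C,L)\le\varepsilon_p$ for $0\le p\le\frac{r-2s}{s+1}$, and $K_{p,1}(C,L)=0$ for $p\ge\frac r{s+1}$.
\end{corollary}

The method is as follows. The Betti numbers of $(C,L)$ are governed by the spaces $H^0(S,\Lambda^kF^*)$, where $F^*$ is the Lazarsfeld--Mukai bundle of $L$. The number $\varepsilon_{k-2}$ is the contribution of the subspace $\Lambda^kH^0(F^*)$. To see that there are no other sections, we specialize $C$ to a rational curve with $g$ cusps. There every section of the dualizing sheaf is the differential of a rational function. By integrating, we replace the Koszul complex with a first order differential equation that does not involve the cusps. Its solutions are counted by the cohomology of a bundle of rank $k-1$ on $\PP^k$.

Cuspidal curves and Hermite reciprocity were used for the canonical bundle by Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}, following a suggestion of Buchweitz--Schreyer and O'Grady; see also \cite{EL}. The bundle on $\PP^k$ and the resolutions of its exterior powers occur in the work of Raicu, Sam, Weyman and Yang \cite{RSWY} on powers of binary forms.

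Section 2 relates syzygies to bundles on $S$ and proves theorem \ref{lower}. Section 3 carries out the degeneration, and section 4 proves theorem \ref{main} and corollary \ref{general}. The count of solutions is postponed to section 5.

\section{syzygies and Lazarsfeld--Mukai bundles}

Let $(L,V)$ be a base point free $g^r_d$ on an integral projective curve $C$. Let $M$ be the kernel of $V\otimes\OO_C\to L$, and for $2\le k\le r+1$ put
$$E_k=(\Lambda^kV\otimes\OO_C)/\Lambda^kM\cong\Lambda^{k-1}M\otimes L.$$
By Riemann--Roch,
\begin{equation}\label{chi}
\chi(E_k)=(d+1-g)\binom r{k-1}-d\binom{r-1}{k-2}.
\end{equation}

For the rest of this section $C$ is smooth and $V=H^0(L)$. The group $K_{p,q}(C,L)$ is the cokernel of $\Lambda^{p+1}V\otimes H^0(L^{q-1})\to H^0(\Lambda^pM\otimes L^q)$; see \cite[\S2.3]{AF}. Using $H^0(\Lambda^kM)=0$ and the exact sequence
$$0\to E_k\to\Lambda^{k-1}V\otimes L\to\Lambda^{k-2}M\otimes L^2\to0,$$
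we obtain
\begin{align}
\dim K_{k-1,1}(C,L)&=\chi(E_k)+h^1(E_k)-\binom{r+1}k,\label{k1}\\
\dim K_{k-2,2}(C,L)&=h^1(E_k)-s\binom{r+1}{k-1}+h^1(\Lambda^{k-2}M\otimes L^2).\label{k2}
\end{align}
Green's vanishing theorem \cite[(3.a.1)]{Gr} says that $H^0(\Lambda^jM\otimes B)=0$ for a line bundle $B$ with $h^0(B)\le j$. Taking $B=K_C\otimes L^{-1}$ and $j=r-p$, Serre duality gives
\begin{equation}\label{green}
H^1(\Lambda^pM\otimes L^2)=0\quad\text{for }p\le r-s.
\end{equation}

Now let $C\in|H|$, where $\Pic(S)=\mathbb ZH$. As in \cite{L}, define a vector bundle $F$ of rank $r+1$ on $S$ by
$$0\to F\to V\otimes\OO_S\to L\to0.$$
Then $c_1(F)=-H$, $H^0(F)=0$ and $\chi(F)=r+s+1$. The dual sequence is
\begin{equation}\label{dual}
0\to V^*\otimes\OO_S\to F^*\to K_C\otimes L^{-1}\to0,
\end{equation}
so $\Gamma=H^0(F^*)$ has dimension $r+s+1$.

\begin{lemma}\label{surface}
$h^1(C,E_k)=h^0(S,\Lambda^kF^*)-\binom{r+1}k$.
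\end{lemma}

\begin{proof}
Let $f$ be a local equation of $C$. There is a local frame $e_0,\dots,e_r$ of $V\otimes\OO_S$ such that $fe_0,e_1,\dots,e_r$ is a frame of $F$ and $e_1,\dots,e_r$ restricts to a frame of $M$. Hence there is an exact sequence
$$0\to\Lambda^kF\to\Lambda^kV\otimes\OO_S\to E_k\to0.$$
Since $H^1(\OO_S)=0$, it gives
$$0\to H^1(E_k)\to H^2(\Lambda^kF)\to\Lambda^kV\otimes H^2(\OO_S)\to0,$$
and we apply Serre duality.
\end{proof}

\begin{lemma}\label{sub}
Let $W$ be a vector space and $\mathcal A\subset W\otimes\OO_S$ a coherent subsheaf with $c_1(\mathcal A)=aH$. Then $a\le0$. If $a=0$, there is a subspace $W'\subset W$ with $\mathcal A=W'\otimes\OO_S$ outside a finite set, and everywhere if $\mathcal A$ is reflexive.
\end{lemma}

\begin{proof}
Let $j$ be the rank of $\mathcal A$; we may assume $j>0$. The map $\det\mathcal A\to\Lambda^jW\otimes\OO_S$ is nonzero, so $a\le0$. If $a=0$, this map is constant. Then at each point where $\mathcal A$ is locally free, its fiber maps isomorphically onto one fixed subspace $W'$.
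\end{proof}

In particular $F$ is slope stable. Indeed, a nonzero saturated subsheaf of $F$ is reflexive and has no sections, so its first Chern class is $aH$ with $a\le-1$.

Suppose $s\ge1$, and let $\mathcal N$ be the kernel of $\Gamma\otimes\OO_S\to F^*$. By (\ref{dual}), this map is surjective outside a finite set. Thus $\mathcal N$ is reflexive of rank $s$, with $c_1(\mathcal N)=-H$ and $H^0(\mathcal N)=0$. For general $x\in S$, write $N_x\subset\Gamma$ for its fiber.

\begin{lemma}\label{position}
Let $W\subset\Gamma$ be a subspace. For general $x\in S$, either $W\cap N_x=0$ or $W+N_x=\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal N'$ and $\mathcal N''$ be the kernel and the image of $\mathcal N\to(\Gamma/W)\otimes\OO_S$. If $\mathcal N'=0$, the first alternative holds. Otherwise $\mathcal N'$ is a nonzero reflexive sheaf without sections, so $c_1(\mathcal N')=aH$ with $a\le-1$ by lemma \ref{sub}. Then $c_1(\mathcal N'')=(-1-a)H$, and the same lemma gives $\mathcal N''=W''\otimes\OO_S$ outside a finite set. A linear form on $\Gamma/W$ vanishing on $W''$ induces a map $F^*\to\OO_S$ outside a finite set, hence a section of $F$. So the form is zero, and $W''=\Gamma/W$.
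\end{proof}

\begin{prop}\label{injective}
Suppose that $ks\le r+1$, or that $k=2$ and $s\le r$. Then $\Lambda^k\Gamma\to H^0(\Lambda^kF^*)$ is injective, and therefore
$$h^1(E_k)\ge\binom{r+s+1}k-\binom{r+1}k.$$
\end{prop}

\begin{proof}
This is clear if $s=0$, so let $s\ge1$. An element $\lambda$ of the kernel maps to zero in $\Lambda^k(\Gamma/N_x)$ for general $x$.

Suppose $ks\le r+1$, that is, $(k+1)s\le\dim\Gamma$. By lemma \ref{position}, we can choose general points $x_0,\dots,x_k$ one after another so that the sum of the $N_{x_i}$ is direct. Extend bases of these subspaces to a basis of $\Gamma$. Each monomial occurring in $\lambda$ has a factor from each of the $k+1$ subspaces. Since it has only $k$ factors, $\lambda=0$.

Suppose $k=2$ and $\lambda\ne0$. Then $\lambda$ is a nondegenerate element of $\Lambda^2W$ for a subspace $W\subset\Gamma$ of dimension $2m>0$. The annihilator of $W\cap N_x$ in $W^*$ is isotropic for $\lambda$, so
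$$\dim W/(W\cap N_x)\le m\le\dim(W\cap N_x)\le s.$$
In particular $W\cap N_x\ne0$. By lemma \ref{position}, the left side is then $\dim\Gamma/N_x=r+1$, which contradicts $s\le r$.

The inequality follows from lemma \ref{surface}.
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
Part (1) is trivial if $s=0$. Otherwise it follows from proposition \ref{injective} and (\ref{k2}), with $k=p+2$. Since $d-g=r-s$, the case $k=2$ gives the first inequality in (2) in the same way. For the second, $d=r(s+1)+\rho$ and (\ref{chi}) give $\chi(E_2)=r(r-2s)-\rho$. By (\ref{k1}),
\begin{equation}\label{quadrics}
\dim\Ker(\mu^2)\ge r(r-2s)-\rho+\binom{r+s+1}2-2\binom{r+1}2=\binom{r-s}2-\rho.
\end{equation}
\end{proof}

\section{a cuspidal degeneration}

From now on we assume (\ref{rigid}). Let $U=\CC[z]_{\le r+s}$, regarded as $H^0(\PP^1,\OO(r+s))$. Let $U_j\subset U\otimes\OO_{\PP^1}$ be the subbundle whose fiber $U_j(x)$ consists of the sections vanishing to order at least $j$ at $x$. Multiplication by $(x-z)^j$ gives
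\begin{equation}\label{split}
U_j\cong\CC[z]_{\le r+s-j}\otimes\OO_{\PP^1}(-j).
\end{equation}
A prime will denote differentiation in $x$. If $\alpha$ is a local section of $\Lambda^kU_{s+1}$, then $\alpha'$ is a local section of $\Lambda^kU_s$. Define
\begin{equation}\label{Z}
Z_k=\big\{\zeta\in H^0(\PP^1,\Lambda^kU_s^*)\ :\ \zeta(\alpha)'=\zeta(\alpha')\text{ for all local sections }\alpha\text{ of }\Lambda^kU_{s+1}\big\}.
\end{equation}
This space depends only on $k$, $r$ and $s$.

We will use the Wronski map, which sends a linear series on $\PP^1$ to its ramification divisor; see \cite{EH}. It is a linear projection, without base points, from a Grassmannian to a projective space of the same dimension. Hence it is finite and surjective.

Let $x_1,\dots,x_g\in\CC$ be distinct, and let $C_0$ be the curve obtained from $\PP^1$ by creating an ordinary cusp at each $x_i$. Since $g=s(r+1)$, there is an $s$-dimensional subspace $Q\subset U$ with Wronskian $\prod_i(x-x_i)$. Its vanishing sequence is $(0,\dots,s-2,s)$ at each $x_i$ and $(0,\dots,s-1)$ elsewhere. Put $V=U/Q$, a space of dimension $r+1$. The vanishing sequences show that:
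\begin{enumerate}
\item[(a)] for every $x$, the space $U_{s+1}(x)$ maps isomorphically onto a hyperplane $M(x)\subset V$;
\item[(b)] the map $U_s(x)\to V$ is an isomorphism if $x$ is none of the $x_i$, and its image is $M(x_i)$ if $x=x_i$.
\end{enumerate}

By (a) and (\ref{split}), $x\mapsto M(x)$ is a morphism $\PP^1\to\PP^r$ of degree $r(s+1)=d$. It is nondegenerate: if $v\in Q+U_{s+1}(x)$ for all $x$, then the Wronskian of $v$ and a basis of $Q$ vanishes identically, so $v\in Q$. The derivative of a section of $U_{s+1}$ lies in $U_s$, so by (b) the differential of the morphism vanishes at each $x_i$. It therefore factors through $C_0$ and defines a base point free $g^r_d$ on $C_0$, which we call $(L_0,V)$.

\begin{prop}\label{cusp}
For the series $(L_0,V)$ we have $h^1(C_0,E_k)\le\dim Z_k-\binom{r+1}k$.
\end{prop}

\begin{proof}
By Serre duality, $H^1(E_k)^*=\Hom(E_k,\omega_{C_0})$. This is the space of elements of $\Lambda^kV^*\otimes H^0(\omega_{C_0})$ that annihilate $\Lambda^kM$. The forms $dx/(x-x_i)^2$ are a basis of $H^0(\omega_{C_0})$. Integrating them, we see that $h^1(E_k)+\binom{r+1}k$ is the dimension of the space of functions
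$$\nu(x)=\nu_0+\sum_{i=1}^g\frac{\nu_i}{x-x_i},\qquad\nu_0,\dots,\nu_g\in\Lambda^kV^*,$$
such that $\nu'(x)$ annihilates $\Lambda^kM(x)$ for general $x$.

Given such a $\nu$, let $\zeta$ be its composition with $\Lambda^kU_s\to\Lambda^kV\otimes\OO_{\PP^1}$. This is a rational section of $\Lambda^kU_s^*$, with at most simple poles at the $x_i$ and no other poles. The leading coefficient of $\nu'$ at $x_i$ is $-\nu_i$, so $\nu_i$ annihilates $\Lambda^kM(x_i)$. By (b), $\zeta$ is therefore regular at $x_i$. For a local section $\alpha$ of $\Lambda^kU_{s+1}$, with image $\bar\alpha$ in $\Lambda^kM$, we have
$$\zeta(\alpha)'-\zeta(\alpha')=\nu'(\bar\alpha)=0.$$
Thus $\zeta\in Z_k$. By the first half of (b), the map $\nu\mapsto\zeta$ is injective.
\end{proof}

We now transfer this bound to K3 surfaces. If $\Pic(S)=\mathbb ZH$, no smooth curve in $|H|$ carries a linear series with negative Brill--Noether number \cite{L}. Since $\rho=0$, every $L\in W^r_d(C)$ on such a curve has exactly $r+1$ sections and is base point free.

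\begin{prop}\label{upper}
Let $(S,H)$ be a general K3 surface of genus $g$. For every smooth $C\in|H|$, every $L\in W^r_d(C)$ and every $2\le k\le r$,
\begin{equation}\label{bound}
h^1(C,E_k)\le\dim Z_k-\binom{r+1}k.
\end{equation}
\end{prop}

\begin{proof}
We first show that on a surface with $\Pic(S)=\mathbb ZH$, the left side does not depend on $(C,L)$. The bundles $F_1,F_2$ attached to two such pairs are stable, with the same Mukai vector $(r+1,-H,s)$. We use Mukai's uniqueness argument \cite{M}. By Riemann--Roch,
$$\chi(F_1,F_2)=2s(r+1)-H^2=2,$$
so by Serre duality there is a nonzero map from one bundle to the other. By stability it is an isomorphism, and lemma \ref{surface} gives the claim. Hence it is enough to find one pair $(C,L)$ satisfying (\ref{bound}) on a general $S$.

Take an elliptic K3 surface with a section $\sigma$ and irreducible fibers, and choose distinct smooth fibers $f_1,\dots,f_g$. Since $g\ge4$, the curve $X=\sigma+f_1+\dots+f_g$ is stable, and its class is ample and primitive of square $2g-2$. Let $T$ be a smooth irreducible \'etale neighborhood of this polarized surface in the moduli stack, which is irreducible. We may assume that the polarization is given by a line bundle on the family over $T$. It has no higher cohomology on the fibers, so the curves in the linear systems $|H_t|$ form a projective bundle over $T$.

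Let $\mathcal P$ be the open subset of this bundle parametrizing stable curves. By \cite[Theorem 1.1]{HH}, there is a morphism from the stack of stable curves to Schubert's stack of pseudostable curves \cite{S}, which replaces elliptic tails by cusps and does not change smooth curves. It gives a flat family of curves over $\mathcal P$, with the same smooth fibers as before, whose fiber over $[X]$ is a $g$-cuspidal rational curve $C_0$. Shrink $\mathcal P$ around $[X]$ so that all fibers are integral.

After an \'etale base change, consider the relative scheme $\mathcal G^r_d\to\mathcal P$ of linear series with invertible underlying sheaf. By its determinantal description, each component has dimension at least $\dim\mathcal P+\rho=\dim\mathcal P$. The point $(L_0,V)$ is isolated in its fiber. Indeed, a base point free $g^r_d$ on $C_0$ is determined by its pullback to $\PP^1$. The pullback has ramification weight at least $r$ at each $x_i$, and its total weight is $(r+1)(d-r)=rg$. So its ramification divisor is $r\sum x_i$, which leaves finitely many possibilities.

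It follows that a component of $\mathcal G^r_d$ through $(L_0,V)$ dominates $\mathcal P$. By proposition \ref{cusp} and semicontinuity, (\ref{bound}) holds on a dense open subset of this component, over which we may assume that the curves are smooth. The image of this subset contains a dense open subset of $T$.
\end{proof}

\section{proof of the main theorem}

We need the following count, which is proved in section 5.

\begin{prop}\label{count}
Let $2\le k\le r$.
\begin{enumerate}
\item If $r\ge k(s+1)-2$, or if $k=2$, then $\dim Z_k\le\binom{r+s+1}k$.
\item If $r\le(k-1)(s+1)$, then $\dim Z_k=(ks+1)\binom{r+1}k-(ks+k-1)\binom rk$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of theorem \ref{main}]
Under (\ref{rigid}), formula (\ref{chi}) becomes
\begin{equation}\label{chi0}
\chi(E_k)=\big(r+2-k(s+1)\big)\binom r{k-1}.
\end{equation}

(1) Put $k=p+2$. The hypothesis on $p$ says that $r\ge k(s+1)-2$. It implies $k\le r$, $ks\le r+1$ and $p\le r-s$. Proposition \ref{injective} bounds $h^1(E_k)$ from below, and propositions \ref{upper} and \ref{count}(1) bound it from above by the same number. So
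\begin{equation}\label{exact}
h^1(E_k)=\binom{r+s+1}k-\binom{r+1}k.
\end{equation}
The first formula now follows from (\ref{k2}) and (\ref{green}), and the second from (\ref{k1}) and (\ref{chi0}).

(2) The group $K_{p,1}$ always vanishes for $p\ge r$, so we may assume that $k=p+1$ satisfies $2\le k\le r$. The hypothesis says that $r\le(k-1)(s+1)$. By proposition \ref{count}(2),
$$\dim Z_k-2\binom{r+1}k=(ks-1)\binom r{k-1}-k\binom rk=\big(k(s+1)-r-2\big)\binom r{k-1},$$
which is $-\chi(E_k)$. Thus (\ref{k1}) and (\ref{bound}) give $\dim K_{p,1}(C,L)\le0$.

(3) If $d<g$, then $r<s$, and $\mu^2$ is injective by (2) with $p=1$. If $d\ge g$, then $s\le r$, and propositions \ref{injective}, \ref{upper} and \ref{count}(1) give (\ref{exact}) for $k=2$. So (\ref{quadrics}) is an equality, with $\rho=0$. By (\ref{k2}) and (\ref{green}), the cokernel of $\mu^2$ has dimension $\binom s2$. The numbers $\binom s2$ and $\binom{r-s}2$ are both nonzero exactly when $2\le s\le r-2$.
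\end{proof}

By lemma \ref{surface}, equality (\ref{exact}) can be restated on the surface. It says that the rigid bundle $F^*$ satisfies
$$H^0(S,\Lambda^kF^*)=\Lambda^kH^0(S,F^*)\qquad\text{for }k(s+1)\le r+2.$$

\begin{proof}[Proof of corollary \ref{general}]
Take a versal deformation of a curve as in theorem \ref{main}. The relative scheme $\mathcal W^r_d$ is proper over the base. After shrinking the base, all its points are base point free line bundles with $r+1$ sections. The function $h^1(E_k)$ is upper semicontinuous on $\mathcal W^r_d$. By properness, (\ref{bound}) therefore holds for every $L$ on every curve in a Zariski neighborhood. Both assertions follow from (\ref{bound}) and proposition \ref{count} as above.
\end{proof}

\section{some facts about binary forms}

In this section we prove proposition \ref{count}. Let $\PP^k$ be the space of nonzero polynomials $P(x)=a_0+a_1x+\dots+a_kx^k$ up to scalars, and let $R=\CC[a_0,\dots,a_k]$ be its homogeneous coordinate ring. Put
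$$t=r-k,\qquad B=\CC[x]_{\le ks},\qquad A=\CC[x]_{\le ks+k-2}.$$
For $b\in B$ define
$$\beta_P(b)=Pb'-sP'b=P^{s+1}\,(b/P^s)'.$$
The coefficient of $x^{ks+k-1}$ cancels, so $\beta_P$ maps $B$ to $A$. We can write $\beta_P=\sum_ja_j\beta_j$, where $\beta_j(b)=x^jb'-sjx^{j-1}b$.

For every $P\ne0$, the kernel of $\beta_P$ is spanned by $P^s$. So there are exact sequences of vector bundles on $\PP^k$
\begin{gather}
0\to\OO(-s-1)\xrightarrow{\ P^s\ }B\otimes\OO(-1)\to\mathcal B\to0,\label{seqB}\\
0\to\mathcal B\xrightarrow{\ \beta\ }A\otimes\OO\to\mathcal H\to0.\label{seqH}
\end{gather}
Here $\mathcal B$ has rank $ks$, and $\mathcal H$ has rank $k-1$ and determinant $\OO((k-1)s)$. Dualizing, twisting by $\OO(t)$ and taking global sections, we get a complex
$$A^*\otimes R_t\xrightarrow{\ \phi\ }B^*\otimes R_{t+1}\xrightarrow{\ \psi\ }R_{t+s+1}.$$
We have $\Ker(\phi)=H^0(\mathcal H^*(t))$ and $\Ker(\psi)=H^0(\mathcal B^*(t))$. Hence the homology in the middle injects into $H^1(\mathcal H^*(t))$.

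\begin{lemma}\label{hermite}
$Z_k$ is dual to $\Coker(\phi)$.
\end{lemma}

\begin{proof}
We use Hermite reciprocity $\Lambda^k\CC[z]_{\le n}\cong R_{n+1-k}$. It sends $v_1\wedge\dots\wedge v_k$ to the form whose value at the monic polynomial $P=\prod_j(x-z_j)$ is
$$\det\big(v_i(z_j)\big)\Big/\prod_{i<j}(z_j-z_i).$$
Multiplying each $v_i$ by $x-z$ multiplies this form by the linear form $P(x)=\sum_jx^ja_j$. So inside $\Lambda^kU=R_{t+s+1}$ we have
$$\Lambda^kU_s(x)=P(x)^sR_{t+1},\qquad\Lambda^kU_{s+1}(x)=P(x)^{s+1}R_t.$$
By (\ref{split}), a global section $\zeta$ of $\Lambda^kU_s^*$ is the same as a linear map $h:R_{t+1}\to B$, through $h(\Phi)=\zeta(P(x)^s\Phi)$.

The expression $\zeta(\alpha)'-\zeta(\alpha')$ is $\OO_{\PP^1}$-linear in $\alpha$. So it is enough to test (\ref{Z}) on the sections $\alpha=P(x)^{s+1}\Psi$ with $\Psi\in R_t$. For these,
$$\zeta(\alpha)=\sum_jx^jh(a_j\Psi),\qquad\zeta(\alpha')=(s+1)\sum_jjx^{j-1}h(a_j\Psi).$$
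Therefore $\zeta(\alpha)'-\zeta(\alpha')=\sum_j\beta_j(h(a_j\Psi))$. This vanishes for all $\Psi$ exactly when $h$, viewed as a functional on $B^*\otimes R_{t+1}$, annihilates the image of $\phi$.
\end{proof}

\begin{lemma}\label{vanishing}
We have $H^0(\mathcal H^*(t))=0$ if $t<(k-1)s$. We have $H^1(\mathcal H^*(t))=0$ if $t\ge ks-2$ or $k=2$.
\end{lemma}

\begin{proof}
Put $u=t-(k-1)s$, so that $\mathcal H^*(t)=(\Lambda^{k-2}\mathcal H)(u)$. By (\ref{seqH}), this bundle has a left resolution whose $j$-th term is
$$\Lambda^{k-2-j}A\otimes(\Sym^j\mathcal B)(u),\qquad0\le j\le k-2.$$
Hence $H^i(\mathcal H^*(t))=0$ as soon as $H^{i+j}((\Sym^j\mathcal B)(u))=0$ for all these $j$. By (\ref{seqB}), there are exact sequences
$$0\to\Sym^{j-1}B\otimes\OO(u-j-s)\to\Sym^jB\otimes\OO(u-j)\to(\Sym^j\mathcal B)(u)\to0,$$
where the first term is absent for $j=0$. So it suffices to have
$$H^{i+j}(\OO(u-j))=0\quad(0\le j\le k-2),\qquad H^{i+j+1}(\OO(u-j-s))=0\quad(1\le j\le k-2).$$

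Line bundles on $\PP^k$ have cohomology only in degrees $0$ and $k$. For $i=0$, the only group in this list that can be nonzero is $H^0(\OO(u))$, which vanishes if $u<0$. For $i=1$ and $k=2$, all the groups vanish. For $i=1$ and $k\ge3$, the only group that can be nonzero is $H^k(\OO(u-k+2-s))$. It vanishes if $u\ge s-2$, that is, if $t\ge ks-2$.
\end{proof}

\begin{proof}[Proof of proposition \ref{count}]
In case (1) we have $t\ge ks-2$ or $k=2$. By lemma \ref{vanishing}, $\psi$ induces an injection of $\Coker(\phi)$ into $R_{t+s+1}$, which has dimension $\binom{r+s+1}k$.

In case (2) we have $t<(k-1)s$, so $\phi$ is injective. Its source has dimension $(ks+k-1)\binom rk$, and its target has dimension $(ks+1)\binom{r+1}k$.

In both cases lemma \ref{hermite} completes the proof.
\end{proof}

\end{document}
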